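\documentclass[12pt,a4paper]{amsart}

\usepackage{amsmath,amsfonts,amssymb}
\usepackage[hmargin=2cm,vmargin=2cm]{geometry}
\usepackage{hyperref}

\newcommand{\mbC}{\mathbb C}
\newcommand{\oM}{\overline{\mathcal M}}
\newcommand{\mcO}{\mathcal O}
\newcommand{\mcD}{\mathcal D}
\newcommand{\oF}{\overline F}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\gl}{\mathrm{gl}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\even}{\mathrm{even}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Deg}{Deg}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title[F-CohFTs from semisimple flat F-manifolds]{A short construction of F-cohomological field theories from semisimple flat F-manifolds}
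\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Arsie, Buryak, Lorenzoni and Rossi proved that a semisimple flat F-manifold, together with any vector in its algebra at the origin, extends to an F-cohomological field theory in all genera, and that in the homogeneous case suitable vectors give homogeneous extensions. We give a short self-contained proof of both statements. The classes are written as a sum over stable trees, and one identity on the universal curve gives the unit axiom, identifies the genus~$0$ part and reduces homogeneity to a count of degrees. Descendant potentials, Givental cones and group actions are not used.
\end{abstract}


\maketitle

\tableofcontents

\section*{Introduction}

Givental \cite{Giv01} found a formula producing higher genus potentials from a semisimple Frobenius manifold. Teleman \cite{Tel12} showed that its lift to the cohomology of the moduli spaces of stable curves describes all semisimple cohomological field theories (CohFTs). This lift is a sum over stable graphs, and a detailed account of it is given in \cite{PPZ15}.

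\medskip

Without a flat metric, Frobenius manifolds become flat F-manifolds \cite{Get04,Man05} and CohFTs become F-CohFTs \cite{BR21}. The main result of Arsie, Buryak, Lorenzoni and Rossi \cite[Theorems~4.9 and~4.10]{ABLR23} has two parts. First, a flat F-manifold that is semisimple at the origin is the genus~$0$ part of an F-CohFT, whose degree~$0$ part on $\oM_{1,1}$ can be any prescribed tangent vector~$G_0$. Second, if the flat F-manifold is homogeneous, then its tangent space at the origin splits into subspaces labelled by numbers $\gamma$, and for $G_0$ in one of these subspaces the F-CohFT is homogeneous of conformal dimension $\gamma$.

\medskip

The proof of the first part in \cite{ABLR23} encodes a flat F-manifold by a cone in a loop space and shows that a loop group acts transitively on semisimple cones. It then constructs an action of the same group on F-CohFTs, following \cite{PPZ15}, and compares the two actions. The second part takes a further long computation, which describes how the F-CohFT changes when the origin moves.

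\medskip

In this paper we prove both parts directly. We write a sum over trees $c^t_{g,n+1}$ at every point $t$ of the flat F-manifold and compute what happens when one more leg, carrying a vector $v$, is added. The answer (Proposition~\ref{proposition:key}) is a Leibniz rule for the derivative $\p_v$, lifted to the universal curve $\pi\colon\oM_{g,n+2}\to\oM_{g,n+1}$. When $v$ is the unit, it is the unit axiom. Its push-forward is
$$
\pi_*c^t_{g,n+2}(v_1,\ldots,v_n,v)=\p_vc^t_{g,n+1}(v_1,\ldots,v_n).
$$
Since $c^t_{0,3}$ is the product at $t$ by construction, this equation says that the genus~$0$ integrals are the derivatives of the vector potential. So no transitivity theorem is needed, and hence no cones and no group actions. The same equation reduces homogeneity to a count of degrees.

\medskip

Section~\ref{section:flat} constructs the one matrix power series that we need from the flat F-manifold. Section~\ref{section:F-CohFT} recalls F-CohFTs and states the standard formulas for pull-backs of tautological classes, which are the only results on moduli of curves that we use. Section~\ref{section:construction} contains the theorem and its proof.

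\medskip

Several ingredients come from earlier work. Our classes are those of \cite{ABLR23} (see Remark~\ref{remark:comparison}), with the translation written as an exponential of kappa classes, as in \cite{Tel12}, and with the automorphism factors pointed out by Borot, Ragni and Rossi \cite{BRR26}. Proposition~\ref{proposition:L} is a form of the existence of the $R$-matrix \cite{Giv01}, \cite[Section~1]{ABLR23}. We prove it by the classical method of formal diagonalization \cite{Was65}, which avoids canonical coordinates and rotation coefficients. The displayed equation is equivalent to \cite[Proposition~4.11]{ABLR23}, where it serves only for homogeneity, and its analogue for CohFTs goes back to \cite{Tel12}. Sorting graphs by the position of the last leg is also done in \cite{ABLR23} and, for the unit axiom, in \cite{PPZ15}. Our contribution is the identity before push-forward, its short proof, and the observation that it yields the whole theorem. We do not treat the converse problem of reconstructing a given F-CohFT. For invertible $G_0$ it is solved on the moduli of curves of compact type in \cite{BRR26}; see \cite{BGU24} for additional symmetries outside compact type.

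%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Formal solutions at a semisimple point}\label{section:flat}

In this section we diagonalize the deformed connection of a flat F-manifold by a power series $L(z)$, and we differentiate the series built from it that will later be placed on trees.

\subsection{Flat F-manifolds}

Let $V$ be a complex vector space with a basis $e_1,\ldots,e_N$, and let $\mcO:=\mbC[[t^1,\ldots,t^N]]$. For $v=\sum v^\alpha e_\alpha\in V$ put $\p_v:=\sum v^\alpha\frac{\p}{\p t^\alpha}$.

\begin{definition}
A (formal) flat F-manifold is given by a vector potential $\oF=\sum F^\alpha e_\alpha\in V\otimes\mcO$, taken up to affine terms, such that the $\mcO$-bilinear product on $V\otimes\mcO$ defined by
$$
v\circ v':=\p_v\p_{v'}\oF,\qquad v,v'\in V,
$$
is associative and has a unit $e\in V$. It is semisimple at the origin if $V$ has a basis $\eps_1,\ldots,\eps_N$ of orthogonal idempotents for the product at $t=0$. It is homogeneous, with Euler vector field
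$$
E=\sum_\alpha\left((1-q_\alpha)t^\alpha+r^\alpha\right)\frac{\p}{\p t^\alpha},\qquad q_\alpha,r^\alpha\in\mbC,
$$
if the functions $E(F^\alpha)-(2-q_\alpha)F^\alpha$ are affine and $Qe=0$, where $Qe_\alpha:=q_\alpha e_\alpha$.
\end{definition}

Fix a flat F-manifold that is semisimple at the origin. In the homogeneous case, write
\begin{equation}\label{eq:delta}
Q\eps_j=\sum_iQ_{ij}\eps_i,\qquad\delta_i:=-Q_{ii},\qquad\Delta:=\diag(\delta_1,\ldots,\delta_N).
\end{equation}

Products, exponentials and logarithms of vectors in $\mbC^N$ will be taken componentwise. By Hensel's lemma the $\eps_i$ lift to a basis of orthogonal idempotents of $V\otimes\mcO$. Taking coordinates in this basis is an isomorphism of algebras $P\colon V\otimes\mcO\to\mbC^N\otimes\mcO$. For $v\in V$ put
$$
C_v:=v\,\circ,\qquad U_v:=PC_vP^{-1}=\diag(Pv).
$$

\subsection{The series $L(z)$}

\begin{proposition}\label{proposition:L}
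1. There is a series $L(z)=\sum_{k\ge0}L_kz^k$, $L_k\in\Hom(V,\mbC^N)\otimes\mcO$, such that
\begin{equation}\label{eq:L}
z\p_vL=U_vL-LC_v,\qquad v\in V,
\end{equation}
and $L_0=HP$ for a diagonal matrix $H$ with $H|_{t=0}=\Id$.\\
2. In the homogeneous case, $L$ can be chosen so that, in addition,
\begin{equation}\label{eq:homogeneous L}
(z\p_z+E)L=\Delta L+LQ.
\end{equation}
\end{proposition}
\begin{proof}
1. Regard $C$ and $U=\diag(\omega_1,\ldots,\omega_N)$ as matrices of one-forms. The $\omega_i$ are a basis of one-forms, because $P$ is invertible. For an invertible series $L$ put $A:=(z\,dL+LC)L^{-1}$. We want $A=U$. We have $dC=0$, $C\wedge C=0$ and $zd-A=L(zd-C)L^{-1}$, so
\begin{equation}\label{eq:flatness}
z\,dA=A\wedge A.
\end{equation}
Start with $L=P$, for which $A=U+O(z)$. Suppose that $A=U+\sum_{m\ge1}A_mz^m$ with $A_m$ diagonal for $m<k$. The off-diagonal part of the coefficient of $z^k$ in \eqref{eq:flatness} reads $(\omega_i-\omega_j)\wedge(A_k)_{ij}=0$. Hence there is a matrix $X$ over $\mcO$ with $(A_k)_{ij}=X_{ij}(\omega_i-\omega_j)$ for $i\ne j$. Replacing $L$ by $(\Id+z^kX)L$ adds $z^k[X,U]+O(z^{k+1})$ to $A$, and so makes $A_k$ diagonal. In the $z$-adic limit $A$ is diagonal, and therefore closed by \eqref{eq:flatness}. Thus $A=U+z\,dD$ for a diagonal matrix $D$ over $\mcO[[z]]$ vanishing at $t=0$, and $\exp(-D)L$ is the required series.

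\smallskip

2. Differentiating the homogeneity condition twice gives $E(C_v)=C_{Qv}+[C_v,Q]$. In other words, $E+Q$ is a derivation of the algebra $V\otimes\mcO$. It therefore kills the idempotents, which are the columns of $P^{-1}$. So $E(P)=PQ$ and $E(U_v)=U_{Qv}$. Put $\mcD:=z\p_z+E$. Applying $\mcD$ to \eqref{eq:L} and using $[\mcD,z\p_v]=z\p_{Qv}$, we find that $\mcD L-LQ$ also solves \eqref{eq:L}. Hence $Z:=(\mcD L-LQ)L^{-1}$ satisfies
$$
z\,dZ_{ij}=(\omega_i-\omega_j)Z_{ij}.
$$
For $i\ne j$, comparing the lowest powers of $z$ gives $Z_{ij}=0$. So $Z=\sum_{k\ge0}Z_kz^k$ with constant diagonal matrices $Z_k$. After multiplying $L$ on the left by $\exp(-\sum_{k\ge1}Z_kz^k/k)$ we have $Z=Z_0$.

It remains to compute $Z_0=E(L_0)L_0^{-1}-L_0QL_0^{-1}$. The coefficient of $z$ in \eqref{eq:L} shows that $(\p_vL_0)L_0^{-1}=[U_v,L_1L_0^{-1}]$ has zero diagonal. Hence $Z_0$ is the diagonal part of $-L_0QL_0^{-1}$, and setting $t=0$ gives $Z_0=\Delta$.
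\end{proof}

\subsection{The weights and their derivatives}

Fix any $L$ as in Part 1 of the proposition and define power series
$$
M(y):=L(-y)^{-1},\qquad B(x,y):=\frac{\Id-L(x)M(y)}{x+y},\qquad s(z)=\sum_{m\ge0}s_mz^m:=\log\left(L(z)e\right).
$$
The logarithm makes sense because $L(z)e=(1,\ldots,1)$ at $t=z=0$. For a power series $f$ put $\tau_xf:=(f-f|_{x=0})/x$.

\begin{lemma}\label{lemma:derivatives}
For $v\in V$ we have
\begin{align}
\exp(-s(z))\cdot L(z)v&=Pv-z\p_vs(z),\label{eq:ds}\\
\p_vL(x)&=U_v\,\tau_xL+B(x,0)U_vL(0),\label{eq:dL}\\
\p_vM(y)&=(\tau_yM)U_v+M(0)U_vB(0,y),\label{eq:dM}\\
\p_vB(x,y)&=U_v\,\tau_xB+(\tau_yB)U_v+B(x,0)U_vB(0,y).\label{eq:dB}
\end{align}
\end{lemma}
\begin{proof}
For \eqref{eq:ds}, apply \eqref{eq:L} to $e$ and divide by $L(z)e$. Next, we have
$$
x\p_vL=U_vL-LC_v,\qquad y\p_vM=MU_v-C_vM,\qquad xy\,\p_vB=yU_vB+xBU_v+LC_vM-U_v,
$$
where $L=L(x)$ and $M=M(y)$. The first equation is \eqref{eq:L}, the second follows by inversion, and the third follows by applying $xy\,\p_v$ to $(x+y)B=\Id-LM$ and dividing by $x+y$. Apply $\tau_x$, $\tau_y$ and $\tau_x\tau_y$ to these equations, respectively, and substitute
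$$
C_v=M(0)U_vL(0),\qquad(\tau_xL)M(0)=-B(x,0),\qquad L(0)\tau_yM=-B(0,y).
$$
This gives \eqref{eq:dL}--\eqref{eq:dB}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{F-CohFTs and stable trees}\label{section:F-CohFT}

This section collects definitions and standard facts. Cohomology is taken with complex coefficients, and $\Deg$ multiplies $H^{2k}$ by $k$. We write $\pi\colon\oM_{g,n+2}\to\oM_{g,n+1}$ for the map of moduli stacks forgetting the last marked point, and we denote that point by $\bullet$.

\subsection{F-CohFTs}

We regard the first marked point as an output and the others as inputs.

\begin{definition}[\cite{BR21,ABLR23}]
An F-CohFT on $V$ with unit $e\in V$ is a collection of linear maps $c_{g,n+1}\colon V^{\otimes n}\to V\otimes H^\even(\oM_{g,n+1})$, $2g-1+n>0$, with the following properties.
\begin{itemize}
\item[(i)] The map $c_{g,n+1}$ is equivariant under permutations of the $n$ inputs.
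\item[(ii)] $c_{g,n+2}(v_1,\ldots,v_n,e)=\pi^*c_{g,n+1}(v_1,\ldots,v_n)$ and $c_{0,3}(v,e)=v$.
\item[(iii)] If $\gl\colon\oM_{g_1,n_1+2}\times\oM_{g_2,n_2+1}\to\oM_{g,n+1}$ glues the last input of the first curve to the output of the second, then
$$
\gl^*c_{g,n+1}(v_1,\ldots,v_n)=c_{g_1,n_1+2}\left(v_1,\ldots,v_{n_1},c_{g_2,n_2+1}(v_{n_1+1},\ldots,v_n)\right).
$$
\end{itemize}
It is homogeneous of conformal dimension $\gamma$, with respect to a grading operator $Q$ with $Qe=0$ and a vector $r\in V$, if
\begin{multline}\label{eq:homogeneous F-CohFT}
\Deg c_{g,n+1}(v_1,\ldots,v_n)+\pi_*c_{g,n+2}(v_1,\ldots,v_n,r)\\
=\sum_{j=1}^nc_{g,n+1}(v_1,\ldots,Qv_j,\ldots,v_n)+(\gamma g-Q)c_{g,n+1}(v_1,\ldots,v_n).
\end{multline}
\end{definition}

The flat F-manifold associated to an F-CohFT has the vector potential
\begin{equation}\label{eq:potential}
\sum_{n\ge2}\frac1{n!}\int_{\oM_{0,n+1}}c_{0,n+1}(t,\ldots,t),\qquad t=\sum t^\alpha e_\alpha.
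\end{equation}

\subsection{Stable trees}

Let $T_{g,n+1}$ be the finite set of isomorphism classes of stable trees of genus $g$ with $n+1$ labelled legs. We count legs among the half-edges. At a vertex $w$, the half-edge pointing towards leg $1$ is the \emph{output}, and the other $k(w)$ half-edges are the \emph{inputs}. Each edge consists of an input $h'$ and an output $h''$. We have the gluing map
$$
\xi_\Gamma\colon\oM_\Gamma:=\prod_w\oM_{g(w),k(w)+1}\to\oM_{g,n+1}.
$$

A \emph{line} of $\Gamma$ is a leg or an edge. If $a$ is a vertex of $\Gamma$, let $\Gamma_a$ be obtained by attaching a new leg $\bullet$ to $a$. If $a$ is a line, let $\Gamma_a$ be obtained by attaching $\bullet$ to a new genus~$0$ vertex in the middle of $a$. Then $\pi\xi_{\Gamma_a}=\xi_\Gamma\pi_a$, where $\pi_a\colon\oM_{\Gamma_a}\to\oM_\Gamma$ forgets $\bullet$. For a line, $\pi_a$ is an isomorphism, by which we identify the two spaces.

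Forgetting $\bullet$ and stabilizing shows that every tree in $T_{g,n+2}$ equals $\Gamma_a$ for a pair $(\Gamma,a)$ that is unique up to isomorphism, and that $\Aut\Gamma_a$ is the stabilizer of $a$ in $\Aut\Gamma$. So, for any function $\phi$ on $T_{g,n+2}$,
\begin{equation}\label{eq:sorting}
\sum_{\Gamma'\in T_{g,n+2}}\frac{\phi(\Gamma')}{|\Aut\Gamma'|}=\sum_{\Gamma\in T_{g,n+1}}\frac1{|\Aut\Gamma|}\sum_a\phi(\Gamma_a).
\end{equation}

\subsection{Pull-backs of tautological classes}

The following facts can be found in \cite{AC96}, \cite[Chapter~XVII]{ACG11} and \cite[Appendix~A]{GP03}.

The map $\pi$ is the universal curve. Its sections $\sigma_h$, one for each marked point $h$, are disjoint, and $\sigma_h^*\psi_\bullet=0$. We have $\pi_*1=0$ and $\kappa_m:=\pi_*\psi_\bullet^{m+1}$, so that $\kappa_0=2g-1+n$ on $\oM_{g,n+1}$. For $m\ge0$ and a power series $f(x)$,
\begin{equation}\label{eq:comparison}
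\kappa_m=\pi^*\kappa_m+\psi_\bullet^m,\qquad f(\psi_h)=\pi^*f(\psi_h)+\sigma_{h*}\left((\tau_xf)(\psi_h)\right).
\end{equation}
The universal curve over $\oM_\Gamma$ has one component $\oM_{\Gamma_w}$ for each vertex $w$, whence
\begin{equation}\label{eq:base change}
\pi^*\xi_{\Gamma*}=\sum_w\xi_{\Gamma_w*}\pi_w^*.
\end{equation}

Under a gluing map, psi classes pull back to psi classes, and $\kappa_m$ pulls back to the sum of the classes $\kappa_m$ of the factors. Finally, let $\gl$ be as in Axiom (iii). For $\Gamma_1\in T_{g_1,n_1+2}$ and $\Gamma_2\in T_{g_2,n_2+1}$, let $\Gamma_{12}$ be the tree obtained by joining them with an edge $\ell=(h',h'')$, and let $\gl_\ell\colon\oM_{\Gamma_{12}}\to\oM_{\Gamma_{12}/\ell}$ be the gluing map for the contraction of $\ell$. For classes $W_\Gamma\in H^\even(\oM_\Gamma)$ compatible with isomorphisms of trees, the excess intersection formula gives
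\begin{equation}\label{eq:excess}
\gl^*\sum_\Gamma\frac{\xi_{\Gamma*}W_\Gamma}{|\Aut\Gamma|}=\sum_{\Gamma_1,\Gamma_2}\frac{(\xi_{\Gamma_1}\times\xi_{\Gamma_2})_*\left(\gl_\ell^*W_{\Gamma_{12}/\ell}-(\psi_{h'}+\psi_{h''})W_{\Gamma_{12}}\right)}{|\Aut\Gamma_1|\,|\Aut\Gamma_2|}.
\end{equation}
Indeed, by \cite[Appendix~A]{GP03} the components of the fiber product of $\gl$ and $\xi_\Gamma$ correspond to pairs $(\Gamma_1,\Gamma_2)$ with an isomorphism $\Gamma\cong\Gamma_{12}/\ell$ or $\Gamma\cong\Gamma_{12}$, taken modulo the free action of $\Aut\Gamma_1\times\Aut\Gamma_2$. The excess classes are $1$ and $-\psi_{h'}-\psi_{h''}$, respectively.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{The F-CohFTs of a semisimple flat F-manifold}\label{section:construction}

We can now state the theorem. We then define the classes, establish two of their properties, and deduce the theorem from these.

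\begin{theorem}[{\cite[Theorems~4.9 and~4.10]{ABLR23}}]\label{theorem:main}
Let $\oF\in V\otimes\mcO$ define a flat F-manifold that is semisimple at the origin, and let $G_0=\sum_iG^i\eps_i\in V$ be any vector.\\
1. There is an F-CohFT whose associated flat F-manifold is the given one and whose degree~$0$ part is the F-topological field theory
$$
(v_1,\ldots,v_n)\mapsto\left.G_0^{\circ g}\circ v_1\circ\cdots\circ v_n\right|_{t=0}.
$$
2. Suppose that the flat F-manifold is homogeneous, and let $\delta_i$ be the numbers \eqref{eq:delta}. If $G_0$ lies in $V_\delta:=\mathrm{span}\{\eps_i\mid\delta_i=\delta\}$, then this F-CohFT can be chosen homogeneous of conformal dimension $-2\delta$, with respect to $Q$ and $r=\sum r^\alpha e_\alpha$.
\end{theorem}

\subsection{The sum over trees}

Put $G:=(G^1,\ldots,G^N)\in\mbC^N$. Given $\Gamma\in T_{g,n+1}$, assign the following \emph{weights}, with coefficients in $H^\even(\oM_\Gamma)\otimes\mcO$:
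\begin{itemize}
\item to an input leg $h$, the map $L(\psi_h)\colon V\to\mbC^N$;
\item to an edge $(h',h'')$, the map $B(\psi_{h'},\psi_{h''})\colon\mbC^N\to\mbC^N$;
\item to leg $1$, the map $M(\psi_1)\colon\mbC^N\to V$;
\item to a vertex $w$, the map $(\mbC^N)^{\otimes k(w)}\to\mbC^N$, $(b_1,\ldots,b_{k(w)})\mapsto K_w\cdot b_1\cdots b_{k(w)}$, where
$$
K_w:=G^{g(w)}\cdot\exp\Big(-\sum_{m\ge0}s_m\kappa_m\Big)
$$
and the kappa classes are those of the vertex $w$.
\end{itemize}
Composing the weights along the tree, from the input legs to leg $1$, gives a map $W_\Gamma\colon V^{\otimes n}\to V\otimes H^\even(\oM_\Gamma)\otimes\mcO$. Define
\begin{equation}\label{eq:tree sum}
c^t_{g,n+1}:=\sum_{\Gamma\in T_{g,n+1}}\frac{\xi_{\Gamma*}W_\Gamma}{|\Aut\Gamma|}.
\end{equation}
The weight of a vertex is a componentwise product. Therefore \emph{a diagonal matrix has the same effect whether it is applied to $K_w$, to an input of $w$ or to the output of $w$.}

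Only the tree with one vertex contributes in degree~$0$. Since $L_0=HP$, $\diag(\exp s_0)=H$ and $\kappa_0=2g-1+n$, the degree~$0$ part of $c^t_{g,n+1}(v_1,\ldots,v_n)$ is
\begin{equation}\label{eq:degree zero}
P^{-1}\left((H^{-2}G)^g\cdot Pv_1\cdots Pv_n\right).
\end{equation}
In particular,
\begin{equation}\label{eq:c03}
c^t_{0,3}(v_1,v_2)=v_1\circ v_2=\p_{v_1}\p_{v_2}\oF.
\end{equation}

\begin{lemma}\label{lemma:gluing}
The maps $c^t_{g,n+1}$ satisfy Axioms (i) and (iii).
\end{lemma}
\begin{proof}
Axiom (i) is clear. For (iii) we use \eqref{eq:excess}. The genus and the kappa classes are additive, so $\gl_\ell^*W_{\Gamma_{12}/\ell}$ is $W_{\Gamma_{12}}$ with the weight of $\ell$ replaced by $\Id$. The class being pushed forward on the right of \eqref{eq:excess} is therefore $W_{\Gamma_{12}}$ with the weight of $\ell$ replaced by
$$
\Id-(\psi_{h'}+\psi_{h''})B(\psi_{h'},\psi_{h''})=L(\psi_{h'})M(\psi_{h''}).
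$$
This is $W_{\Gamma_1}$ with $W_{\Gamma_2}$ substituted into its last input.
\end{proof}

\subsection{The Leibniz rule on the universal curve}

Fix $v_1,\ldots,v_n\in V$, which we omit from the notation, and one more vector $v\in V$. For a vertex or a line $a$ of $\Gamma$, let $\p_v^aW_\Gamma$ be $W_\Gamma$ with $\p_v$ applied to the weight of $a$ only. Thus $\p_vW_\Gamma=\sum_a\p^a_vW_\Gamma$. For a vertex $w$, let $Y_{\Gamma,w}$ be the class on $\oM_{\Gamma_w}$ obtained from $\pi_w^*W_\Gamma$ by multiplying the weight of $w$ by
\begin{equation}\label{eq:factor}
Pv-\sum_{m\ge0}(\p_vs_m)\psi_\bullet^{m+1}.
\end{equation}

\begin{proposition}\label{proposition:key}
With $w$ running over the vertices and $\ell$ over the lines of $\Gamma$, we have
\begin{equation}\label{eq:key}
c^t_{g,n+2}(\ldots,v)=\sum_{\Gamma\in T_{g,n+1}}\frac1{|\Aut\Gamma|}\left(\sum_w\xi_{\Gamma_w*}Y_{\Gamma,w}+\sum_\ell\xi_{\Gamma_\ell*}\p^\ell_vW_\Gamma\right).
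\end{equation}
Consequently,
\begin{equation}\label{eq:consequences}
c^t_{g,n+2}(\ldots,e)=\pi^*c^t_{g,n+1}(\ldots),\qquad\pi_*c^t_{g,n+2}(\ldots,v)=\p_vc^t_{g,n+1}(\ldots).
\end{equation}
\end{proposition}
\begin{proof}
By \eqref{eq:sorting}, it suffices to fix $\Gamma$ and compute $\sum_a\xi_{\Gamma_a*}W_{\Gamma_a}(\ldots,v)$. For a line of $\Gamma$, write $x$ for the psi class at its input half-edge and $y$ for the one at its output half-edge, when these exist.

Let $a=w$ be a vertex. By \eqref{eq:comparison}, the class $K_w$ on $\oM_{\Gamma_w}$ equals $\pi_w^*K_w\cdot\exp(-s(\psi_\bullet))$. The new leg multiplies it by $L(\psi_\bullet)v$, and by \eqref{eq:ds} the result is $\pi_w^*K_w$ times the factor \eqref{eq:factor}. Now expand the weights of the lines at $w$ by the second formula in \eqref{eq:comparison}. The term without sections is $Y_{\Gamma,w}$, and terms with two or more sections vanish. Consider the term with the single section $\sigma_h$, and let $\ell$ be the line containing $h$. On this section the factor \eqref{eq:factor} restricts to $Pv$, which we move onto $h$ as the matrix $U_v$. Also $\xi_{\Gamma_w}\sigma_h=\xi_{\Gamma_\ell}$. So this term contributes the push-forward by $\xi_{\Gamma_\ell}$ of $W_\Gamma$, with the weight $f$ of $\ell$ replaced by $U_v\tau_xf$ if $h$ is an input, and by $(\tau_yf)U_v$ if $h$ is an output.

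Let $a=\ell$ be a line. At the new vertex $\kappa_0=1$ and all classes of positive degree vanish. Since the new leg brings $L_0v=HPv$, this vertex acts on its other input as $U_v$. So $W_{\Gamma_\ell}(\ldots,v)$ is $W_\Gamma$ with the weight of $\ell$ replaced by the entry in the last column of the table below.

Altogether, apart from the classes $Y_{\Gamma,w}$, we obtain for each line $\ell$ the push-forward by $\xi_{\Gamma_\ell}$ of $W_\Gamma$, with the weight of $\ell$ replaced by the sum of the entries in the corresponding row:
$$
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|ccc}
\text{weight of $\ell$}&\text{from its input}&\text{from its output}&\text{from $\Gamma_\ell$}\\\hline
L(x)&U_v\,\tau_xL&&B(x,0)U_vL(0)\\
M(y)&&(\tau_yM)U_v&M(0)U_vB(0,y)\\
B(x,y)&U_v\,\tau_xB&(\tau_yB)U_v&B(x,0)U_vB(0,y)
\end{array}
$$
By Lemma~\ref{lemma:derivatives}, these sums are $\p_vL$, $\p_vM$ and $\p_vB$. This proves \eqref{eq:key}.

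For $v=e$, both $U_e$ and $C_e$ are the identity, so $\p_eL=0$ by \eqref{eq:L}. Hence $\p_e^\ell W_\Gamma=0$ and $Y_{\Gamma,w}=\pi_w^*W_\Gamma$, and \eqref{eq:base change} gives the first equation in \eqref{eq:consequences}. For any $v$, the push-forward of \eqref{eq:factor} by $\pi_w$ is $-\sum_m(\p_vs_m)\kappa_m$, so $\pi_{w*}Y_{\Gamma,w}=\p_v^wW_\Gamma$. Thus $\pi_*$ sends the bracket in \eqref{eq:key} to $\xi_{\Gamma*}\sum_a\p_v^aW_\Gamma=\xi_{\Gamma*}\p_vW_\Gamma$, which gives the second equation.
\end{proof}

\subsection{The genus $0$ part and homogeneity}

\begin{proof}[Proof of Theorem~\ref{theorem:main}]
1. Put $c:=c^t|_{t=0}$. It is an F-CohFT with unit $e$ by Lemma~\ref{lemma:gluing}, \eqref{eq:c03} and the first equation in \eqref{eq:consequences}. Its degree~$0$ part is the required one by \eqref{eq:degree zero}, since $H=\Id$ and $PG_0=G$ at $t=0$. Applying the second equation in \eqref{eq:consequences} repeatedly and then \eqref{eq:c03}, we get
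$$
\int_{\oM_{0,n+1}}c^t_{0,n+1}(v_1,\ldots,v_n)=\p_{v_3}\cdots\p_{v_n}c^t_{0,3}(v_1,v_2)=\p_{v_1}\cdots\p_{v_n}\oF.
$$
So \eqref{eq:potential} is the Taylor series of $\oF$ without its affine part.

\smallskip

2. Choose $L$ satisfying \eqref{eq:homogeneous L}. The operator $\mcD:=\Deg+E$ is a derivation of $H^\even(\oM_\Gamma)\otimes\mcO$. From \eqref{eq:homogeneous L} and $Qe=0$ we get $(z\p_z+E)s=(\delta_1,\ldots,\delta_N)$, and the weights satisfy
\begin{align*}
\mcD L&=\Delta L+LQ,&\mcD M&=-M\Delta-QM,\\
\mcD B&=\Delta B-B\Delta-B,&\mcD K_w&=-(2g(w)-1+k(w))\Delta K_w.
\end{align*}
Apply $\mcD$ to $W_\Gamma$ and move each $\Delta$ coming from a line to the adjacent vertex. A vertex $w$ receives $\Delta$ from each of its $k(w)$ inputs and $-\Delta$ from its output. Together with $\mcD K_w$ this leaves $-2g(w)\Delta K_w$. This equals $-2\delta g(w)K_w$, because $\Delta G=\delta G$ and $K_w$ is a multiple of $G$ when $g(w)>0$. The terms $-B$, one for each edge, are cancelled by $\xi_{\Gamma*}$, which raises $\Deg$ by the number of edges. Therefore
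$$
(\Deg+E)c^t_{g,n+1}(v_1,\ldots,v_n)=\sum_{j=1}^nc^t_{g,n+1}(v_1,\ldots,Qv_j,\ldots,v_n)-(2\delta g+Q)c^t_{g,n+1}(v_1,\ldots,v_n).
$$
At $t=0$ the vector field $E$ equals $\p_r$, so by \eqref{eq:consequences} this becomes \eqref{eq:homogeneous F-CohFT} with $\gamma=-2\delta$.
\end{proof}

\begin{remark}\label{remark:comparison}
The F-CohFTs and the conformal dimensions above are exactly those of \cite{ABLR23}. In the notation of that paper, $P=\widetilde\Psi$, $L_0=\Psi$ and $L(z)=R(-z)\Psi$. The vanishing of the diagonal of $dL_0\cdot L_0^{-1}$ is the equation that defines $H$ there, and \eqref{eq:L} becomes the equation for $R$. Since $E(P)=PQ$, equation \eqref{eq:homogeneous L} amounts to $E(H)=\Delta H$, which is the definition of the $\delta_i$ there, together with $(z\p_z+E)R=[\Delta,R]$, which singles out the homogeneous $R$-matrix. Finally, by \cite[Proposition~6.13]{Tel12}, the components of $K_w$ are the translated vertex classes $\Omega^k_{g,n}$ of \cite[Section~4.4]{ABLR23}. Hence $c$ is the F-CohFT $c^{\oF,G}$ of that section, with the factors $1/|\Aut\Gamma|$ included as in \cite{BRR26}. This comparison is not used in the proof.
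\end{remark}

\subsubsection{Example: conformal dimensions of the extended $2$-spin theory}

Take $F^1=(t^1)^2/2$, $F^2=t^1t^2-(t^2)^3/12$ and $Q=\diag(0,1/2)$, and move the origin to a point $(0,b)$ with $b\ne0$. The idempotents are $\eps_2=-2e_2/b$ and $\eps_1=e_1-\eps_2$. Then $Q\eps_1=-\eps_2/2$ and $Q\eps_2=\eps_2/2$, so $\delta_1=0$ and $\delta_2=-1/2$. The conformal dimensions are $0$ and $1$, as found in \cite{ABLR23} by solving the differential equation for $H$.

\end{document}
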